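\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\u}{{\bf u}}
\renewcommand{\v}{{\bf v}}
\renewcommand{\H}{{\bf H}}
\newcommand{\B}{{\bf B}}
\newcommand{\U}{{\bf U}}
\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\W}{{\bf W}}
\newcommand{\g}{{\bf g}}
\newcommand{\e}{{\bf e}}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Viscosity threshold for the incompressible limit]
{The sharp viscosity threshold for the incompressible limit of the periodic magnetohydrodynamic equations with general initial data}
\author{Claude}
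\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the incompressible limit of the compressible magnetohydrodynamic equations on the torus with general initial data, in the class of solutions of uniformly bounded amplitude. If the shear viscosity is much larger than the square of the Mach number, we prove convergence to the strong solution of the ideal or viscous incompressible equations as long as that solution exists. The resistivity may vanish arbitrarily fast, and the sound waves may be large, rough and form shocks. The condition on the viscosity is optimal: when it fails, sound amplifies short Alfv\'en waves by an arbitrarily large factor. Below the threshold, a drift of the mean magnetic field that tends to zero in $C^\infty$ is enough to destroy the strong limit, even for strongly convergent data.
\end{abstract}

\maketitle

\section{Introduction}

An isentropic, electrically conducting gas at Mach number $\ep$ is described by the scaled magnetohydrodynamic (MHD) equations
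\begin{align}
&\partial_t\rho+\dv(\rho\u)=0,\label{a1}\\
&\partial_t(\rho\u)+\dv(\rho\u\otimes\u)+\frac{\nabla\rho^\gamma}{\gamma\ep^2}=\dv(\mathsf S+\mathsf M),\label{a2}\\
&\partial_t\H+(\dv\u)\H+(\u\cdot\nabla)\H-(\H\cdot\nabla)\u=\nu\Delta\H+\g(t),\qquad \dv\H=0,\label{a3}
\end{align}
where
$$\mathsf S=\mu\nabla\u+(\mu+\lambda)(\dv\u)I,\qquad \mathsf M=\H\otimes\H-\tfrac12|\H|^2I.$$
Here $x\in\T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d=2$ or $3$, and $\gamma>1$. The density $\rho=1+\ep\varphi$, the velocity $\u$ and the magnetic field $\H$ are the unknowns. The viscosities $\mu,\lambda$ and the resistivity $\nu$ may depend on $\ep$, and
$$0<\mu\le1,\qquad 0\le\mu+\lambda\le1,\qquad 0\le\nu\le1.$$
The usual system has $\g=0$. The spatially constant vector $\g(t)$ represents a drift of the mean field and will always tend to zero. If $\mu\to\mu_0$ and $\nu\to\nu_0$, the expected limit is
\begin{equation}\label{a4}
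\begin{aligned}
&\partial_t\v+(\v\cdot\nabla)\v-(\B\cdot\nabla)\B+\nabla\mathfrak p=\mu_0\Delta\v,&&\dv\v=0,\\
&\partial_t\B+(\v\cdot\nabla)\B-(\B\cdot\nabla)\v=\nu_0\Delta\B,&&\dv\B=0.
\end{aligned}
\end{equation}

Hu and Wang constructed global weak solutions of \eqref{a1}--\eqref{a3} in \cite{HW1} and passed to the limit with fixed dissipation in \cite{HW2}. In the whole space, where sound disperses, Jiang, Ju and Li \cite{JJL2} reached the ideal system ($\mu_0=\nu_0=0$) from general $L^2$ data, provided $\mu=\ep^\alpha$, $\nu=\ep^\beta$ and $\alpha+\beta<2$. On the torus they obtained the ideal system only for well-prepared data \cite{JJL1}. Their periodic results for general data require $\nu_0>0$, a mean-free magnetic field, and sound that is smooth and of size at most a constant times $\nu_0$. The ideal limit on the torus with general data is recorded as open in \cite{JJL2}.

The difficulty is that periodic sound does not leave. It steepens by resonance, and without dissipation it forms shocks. Arguments that include the acoustic profile in a modulated energy \cite{M01,JJL1} need a Lipschitz bound for the profile and therefore stop at that time.

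In this paper we determine how much viscosity is needed to keep the sound separate from the incompressible motion, for solutions whose amplitude stays bounded. The answer is $\mu/\ep^2\to\infty$. Under this condition we prove the limit, with no lower bound on $\nu$ and no smallness or regularity of the sound. When the condition fails, we construct smooth bounded solutions in which the energy of the sound passes to the magnetic field.

A formal computation explains the exponent. An Alfv\'en wave of wave number $k$ on a mean field $h$ has frequency $hk$ and damping rate $(\mu+\nu)k^2/2$. Sound of frequency $K/\ep$ modulates its speed by a relative amount of order $\ep$. At the parametric resonance $2hk=K/\ep$, the resulting growth rate is of order one. For bounded $h$ this requires $k\gtrsim1/\ep$, so damping prevails when $\mu\gg\ep^2$.

This resonance is known in plasma physics \cite{Z01,ZR}. Three-wave equations of Majda--Rosales type \cite{MR} were derived formally for MHD in \cite{AH,WZ}, and unbounded amplification by resonance was found for certain conservation laws in \cite{JMR}. To our knowledge, the consequences of the resonance for the incompressible limit have not been studied before.

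We write $Q=\nabla\Delta^{-1}\dv$ and $P=I-Q$. The norms of $L^2$, $L^\infty$ and $L^p(0,T;L^q)$ are denoted by $\|\cdot\|$, $\|\cdot\|_\infty$ and $\|\cdot\|_{p,q}$. We put $f_\ell=\eta_\ell*f$, where $\eta_\ell$ is a standard even mollifier of width $\ell$, and
$$N_\ell(f)=\|f\|^2-\|f_\ell\|^2\ge0.$$
Fourier coefficients are denoted by $\hat f$. The results are stated in Section 2. Section 3 treats viscosities above the threshold, and Section 4 the remaining case.

\section{Main results}

Fix $T>0$ and $M\ge1$, and let $\ep M\le1/2$. Set
$$\Pi(\varphi)=\frac{(1+\ep\varphi)^\gamma-1-\gamma\ep\varphi}{\gamma(\gamma-1)\ep^2}=\frac{\varphi^2}2+O(\ep).$$
We call a distributional solution of \eqref{a1}--\eqref{a3} on $[0,T]$ \emph{$M$-bounded} if it has the following properties.
\begin{enumerate}
\item $(\rho,\rho\u,\H)$ is weakly continuous in time, $\u$ and $\nu\H$ belong to $L^2(0,T;H^1)$, and for a.e.\ $t$
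\begin{equation}\label{b1}
\Big[\int\tfrac12\rho|\u|^2+\Pi(\varphi)+\tfrac12|\H|^2\Big]_0^t+\int_0^t\!\!\int\big(\mathsf S:\nabla\u+\nu|\nabla\H|^2\big)\le\int_0^t\!\!\int\g\cdot\H.
\end{equation}
\item $|\varphi|,|\u|,|\H|\le M$ and $\|\g\|_{L^2(0,T)}\le M$.
\item Either $\lambda\le M\mu$ or $|P\u|\le M$.
\end{enumerate}
No derivative is assumed to be uniformly bounded, so shocks and turbulent small scales are allowed. Condition (3) is automatic when the two viscosities are comparable.

Let $(\v,\B)\in C([0,T];H^s)$, $s>d/2+2$, solve \eqref{a4} with $\mu_0,\nu_0\in[0,1]$; see \cite{DL,ST} for local existence. We measure the distance to this solution by
$$\E(t)=\|P\u(t)-\v(t)\|^2+\|\H(t)-\B(t)\|^2.$$

\begin{thm}\label{A}
Suppose $\delta:=\ep/\sqrt\mu\le1$, and put $\ell=\mu\sqrt\delta$ and $\Lambda=2\|\nabla\v\|_{\infty,\infty}+2\|\nabla\B\|_{\infty,\infty}$. Every $M$-bounded solution satisfies, for a.e.\ $t\in[0,T]$,
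\begin{equation}\label{b2}
\E(t)\le e^{\Lambda t}\big\{\E(0)+N_\ell(\varphi_0)+N_\ell(Q\u_0)+C\mathfrak r\big\},
\end{equation}
where $\mathfrak r=\sqrt\delta+|\mu-\mu_0|+|\nu-\nu_0|+\|\g\|_{L^2(0,T)}$. The constant $C$ depends only on $M,T,\gamma,d$ and the norm of $(\v,\B)$.

Consequently, consider a family of $M$-bounded solutions with $\mu/\ep^2\to\infty$, $\mu\to\mu_0$, $\nu\to\nu_0$ and $\g\to0$ in $L^2$. If $(\varphi_0^\ep,\u_0^\ep,\H_0^\ep)$ converges in $L^2$ and $(P\u_0^\ep,\H_0^\ep)\to(\v,\B)|_{t=0}$, then
$$P\u^\ep\to\v,\qquad \H^\ep\to\B\qquad\text{in }L^\infty(0,T;L^2).$$
\end{thm}

The proof does not identify the acoustic profile. We subtract from \eqref{b1} the exact energy balance of the flow filtered at the scale $\ell$, and remove the work of the sound by an integration by parts in time. The density-weighted filter and the commutator estimates come from work on Onsager's conjecture \cite{CET,Al,DE}. The use of the continuity equation to expose the fast oscillation goes back to \cite{LM}.

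Around a constant state, \eqref{b2} says that the incompressible energy cannot grow in the limit. The next theorem shows that, for the unforced system with $\mu=\nu$, this property holds exactly when $\mu/\ep^2\to\infty$.

\begin{thm}\label{B}
Let $\g=0$ and $\mu=\nu$, and suppose $\mu/\ep^2\to\kappa\in[0,\infty)$. For every $L>1$ there are a constant state $(\v,\B)=(0,\B)$, a number $M$, coefficients $\lambda\to0$, and smooth $M$-bounded solutions for small $\ep$, such that $(\varphi_0^\ep,Q\u_0^\ep)$ converges in $L^2$ and
$$\liminf_{\ep\to0}\ \inf_{T/2\le t\le T}\E(t)\ \ge\ L\lim_{\ep\to0}\E(0)>0.$$
\end{thm}

In Theorem \ref{B} the incompressible part of the data converges only weakly. Our last result concerns data that converge strongly, for which the expected limit is $\v=\B=0$.

\begin{thm}\label{C}
There are $M$ and a mean-free function $V_0\in L^\infty(\T)$, depending only on $\gamma$ and $T$, with the following property. Let $\mu,\nu>0$ satisfy $(\mu+\nu)/\ep^2\to0$. Then there are $\lambda\to0$, drifts $\g^\ep\to0$ in $C^\infty([0,T])$, and smooth $M$-bounded solutions for small $\ep$, such that:
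\begin{enumerate}
\item $\varphi_0^\ep\to V_0(x_1)$ and $\u_0^\ep\to V_0(x_1)\e_1$ in $L^2$;
\item $P\u_0^\ep\to0$ and $\H_0^\ep\to0$ uniformly;
\item for every $t\in(0,T]$,
$$\liminf_{\ep\to0}\int_0^t\|\H^\ep\|^2\,ds>0,\qquad \liminf_{\ep\to0}\int_0^t\|P\u^\ep\|^2\,ds>0.$$
\end{enumerate}
\end{thm}

The work done by the drift tends to zero, so the energy comes from the sound. The drift only tunes one Alfv\'en wave, in turn, to shock trains of longer and longer period. Cascades that start from arbitrarily small scales have recently been used to prove non-uniqueness for the Navier--Stokes equations \cite{CP}; the mechanism there is different.

\begin{rem}
These results do not settle the problem for all finite-energy solutions. Uniform boundedness is a hypothesis in Theorem \ref{A}. It is not known for the solutions of \cite{HW1}, so Theorem \ref{A} does not contain the theorems of \cite{JJL1}. In Theorems \ref{B} and \ref{C} boundedness is proved.
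\end{rem}

\begin{rem}
We do not know whether Theorem \ref{C} holds with $\g=0$. It does show that, below the threshold, no argument that tolerates a vanishing source can prove the limit, and modulated energy arguments are of this kind. In both constructions $\lambda$ tends to zero much more slowly than $\mu$. The range $\mu\lesssim\ep^2\ll\nu$ is not treated here.
\end{rem}

\section{Proof of Theorem \ref{A}}

Throughout this section $\iint$ is the integral over $(0,t)\times\T^d$, and the constants in $O(\cdot)$ are uniform in $t$. The choice of $\ell$ gives
\begin{equation}\label{c1}
\ep\le\delta,\qquad \ep^2\le\ell\le\sqrt\delta,\qquad \ell/\sqrt\mu=\sqrt{\delta\mu},\qquad \ep/\ell=\sqrt{\delta/\mu}.
\end{equation}
From \eqref{b1} we have
\begin{equation}\label{c2}
\|\nabla\u\|_{2,2}\le C\mu^{-1/2},\qquad \sqrt\nu\|\nabla\H\|_{2,2}\le C,\qquad \|\mathsf S\|_{2,2}\le C\sqrt{2\mu+\lambda}.
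\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
The argument has four steps.

\medskip
\emph{Step 1: Regularity of the density.}

Put $\phi=\varphi_\ell$. We claim that
\begin{equation}\label{c3}
\|\varphi-\phi\|_{2,2}\le C\sqrt{\delta\mu},\qquad \|\nabla\phi\|_{2,2}\le C\mu^{-1/2}.
\end{equation}
With $\mathbf m=\rho\u$, the equations read
$$\ep\partial_t\varphi+\dv\mathbf m=0,\qquad \partial_t\mathbf m+\ep^{-1}\nabla\varphi=\dv\mathsf T,$$
where $\mathsf T=\mathsf S+\mathsf M-\rho\u\otimes\u-(\gamma-1)\Pi(\varphi)I$ satisfies $\|\mathsf T\|_{2,2}\le C$. For $\xi\neq0$ let $n=\hat{\mathbf m}\cdot\xi/|\xi|$ and $b=\xi\cdot\hat{\mathsf T}\xi/|\xi|^2$. Then
$$\frac{\ep}{|\xi|}\frac d{dt}{\rm Im}(\bar n\hat\varphi)=|\hat\varphi|^2-|n|^2-\ep\,{\rm Re}(\bar b\hat\varphi).$$
Multiply by $\omega^2$, where $\omega=\min(1,\ell|\xi|)$, sum over $\xi$, and integrate in time. Since $\omega^2/|\xi|\le\ell$ and $\mathbf m=\u+O(\ep)$,
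$$\int_0^T\sum_\xi\omega^2|\hat\varphi|^2\le C\big(\ell^2\|\nabla\u\|_{2,2}^2+\ep^2+\ep\ell\big)\le C\delta\mu.$$
The symbols of $f\mapsto f-f_\ell$ and $f\mapsto\ell\nabla f_\ell$ are bounded by $C\omega$, and \eqref{c3} follows.

\medskip
\emph{Step 2: The filtered equations.}

Define
$$\varrho=1+\ep\phi,\qquad \U=(\rho\u)_\ell/\varrho,\qquad \X=P\U,\qquad \Y=Q\U.$$
Then $|\U|\le M$, so $\X$ and $\Y$ are bounded in $L^\infty(0,T;L^q)$ for each $q<\infty$. We have $\U-\u_\ell=\ep\mathbf c/\varrho$ with
\begin{align*}
\mathbf c(x)&=\int\eta_\ell(y)\varphi(x-y)\big(\u(x-y)-\u_\ell(x)\big)dy,\\
\partial_i\mathbf c(x)&=\int\partial_i\eta_\ell(y)\varphi(x-y)\big(\u(x-y)-\u_\ell(x)\big)dy-\phi\,\partial_i\u_\ell.
\end{align*}
Hence $\|\mathbf c\|+\ell\|\nabla\mathbf c\|\le C\ell\|\nabla\u\|$ and $|\mathbf c|+\ell|\nabla\mathbf c|\le C$. It follows that
\begin{equation}\label{c4}
\begin{gathered}
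|\U-\u_\ell|\le C\ep,\qquad \|\nabla(\U-\u_\ell)\|_{2,2}\le C\delta,\\
\|\U-\u\|_{2,2}\le C\sqrt{\delta\mu},\qquad \|\nabla\U\|_{2,2}\le C\mu^{-1/2}.
\end{gathered}
\end{equation}
The Gagliardo--Nirenberg inequality in $W^{1,3d}$ gives $|P(\U-\u_\ell)|\le C\ep\ell^{-1/3}\le C$. In particular $|\X|\le C$ whenever $|P\u|\le M$.

Mollifying \eqref{a1} and \eqref{a2}, we obtain
\begin{equation}\label{c5}
\partial_t\varrho+\dv(\varrho\U)=0,\qquad \varrho\big(\partial_t\U+(\U\cdot\nabla)\U\big)+\frac{\nabla\varrho^\gamma}{\gamma\ep^2}=\dv\Sigma,
\end{equation}
where $\Sigma=\mathsf S_\ell+\mathsf M_\ell+\mathsf R$ and
$$\mathsf R=\varrho\U\otimes\U-(\rho\u\otimes\u)_\ell+(\gamma-1)\big(\Pi(\phi)-\Pi(\varphi)_\ell\big)I.$$
Pointwise,
$$|\mathsf R(x)|\le C\int\eta_\ell(y)\big(|\u(x-y)-\U(x)|+|\varphi(x-y)-\phi(x)|\big)dy.$$
Therefore, by \eqref{c3} and \eqref{c4},
\begin{equation}\label{c6}
|\mathsf R|\le C,\qquad \|\mathsf R\|_{2,2}\le C\sqrt{\delta\mu},\qquad \|\Sigma\|_{2,2}+\ell\|\nabla\Sigma\|_{2,2}\le C.
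\end{equation}
Divide the second equation in \eqref{c5} by $\varrho$ and apply $P$. This gives
\begin{equation}\label{c7}
\partial_t\X=P\dv\mathsf M_\ell+\mathbf G,
\end{equation}
with
$$\mathbf G=P\big[-(\U\cdot\nabla)\U+\mu\Delta\u_\ell+\dv\mathsf R+(\varrho^{-1}-1)\dv\Sigma\big].$$
The pressure part of $\mathsf R$ is removed by $P$, so $\|P\dv\mathsf R\|\le C(\|\nabla\u\|+\ep/\ell)$. Thus
\begin{equation}\label{c8}
\ep\|\mathbf G\|_{2,2}\le C\ep\big(\mu^{-1/2}+\sqrt\mu/\ell+\ep/\ell\big)\le C\sqrt\delta.
\end{equation}

The magnetic field is mollified at a different scale. If $\nu>0$, take $\ell'=\sqrt{\delta\mu\nu}$ and $\H'=\H_{\ell'}$. Then
\begin{equation}\label{c9}
\|\H-\H'\|_{2,2}\le C\sqrt{\delta\mu}.
\end{equation}
If $\nu=0$, take any $\ell'>0$ so small that \eqref{c9} holds. In both cases $\partial_t\H'+(\u\cdot\nabla)\H'=\mathbf G'$, where
\begin{align*}
\mathbf G'={}&((\H\cdot\nabla)\u)_{\ell'}+\nu\Delta\H'+\g\\
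&+\int\big[\nabla\eta_{\ell'}(y)\cdot(\u(x)-\u(x-y))\big]\H(x-y)\,dy.
\end{align*}
The first and last terms are bounded in $L^2$ by $C\|\nabla\u\|$. For $\nu>0$ we also have $\ep\nu\|\Delta\H'\|_{2,2}\le C\ep\sqrt\nu/\ell'=C\sqrt\delta$. Hence
\begin{equation}\label{c10}
\ep\|\mathbf G'\|_{2,2}\le C\sqrt\delta.
\end{equation}

\medskip
\emph{Step 3: Cancellation of the oscillations.}

Call a function $F$ \emph{slow} if $\|F\|_{\infty,4}\le C$ and
$$\partial_tF=\dv F_1+F_2,\qquad \|F_1\|_{2,2}\le C,\qquad \ep\|F_2\|_{1,4/3}\le C\sqrt\delta.$$
Constants are slow. Multiplication by a component of $\v$, $\nabla\v$ or $\nabla\B$ preserves slowness, because these functions are bounded in $W^{1,\infty}$ and their time derivatives are bounded in $L^2$.

We can write $P\dv\mathsf M_\ell=\dv\mathsf M'$ with $\|\mathsf M'\|_{\infty,4}\le C$. By \eqref{c7} and \eqref{c8}, $X_i$ and $X_iX_j$ are then slow. For the product, the term $\mathsf M'\nabla\X$ is placed in $F_2$. If $F=H_i'$ or $F=H_i'H_j'$, we use
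$$\partial_tF=-\dv(F\u)+F\dv\u+(\partial_t+\u\cdot\nabla)F$$
and \eqref{c10} to see that $F$ is slow.

We claim that, for $F$ slow and $Y$ any component of $\Y$, $\nabla\Y$ or $\nabla\Y_\ell$,
\begin{equation}\label{c11}
\iint YF=O(\sqrt\delta).
\end{equation}
Indeed, the first equation in \eqref{c5} gives
$$\Y=-\ep\partial_t\nabla\Delta^{-1}\phi-\ep Q(\phi\U).$$
The last term is $O(\delta)$ in $L^2(0,T;H^1)$, by \eqref{c3} and \eqref{c4}. So $Y=-\ep\partial_t\sigma+O(\delta)$ in $L^2(0,T;L^2)$, where $\|\sigma\|_{\infty,4}\le C$ and $\|\nabla\sigma\|_{2,2}\le C\mu^{-1/2}$. Consequently
$$\iint YF=-\ep\Big[\int\sigma F\Big]_0^t+\ep\iint(\sigma F_2-\nabla\sigma\cdot F_1)+O(\delta)=O(\sqrt\delta).$$
By \eqref{c4} and \eqref{c9}, \eqref{c11} remains true when $\H'$ is replaced by $\H$ in $F$.

\medskip
\emph{Step 4: The modulated energy inequality.}

Put $\W=\X-\v$ and $\Z=\H-\B$. The energy contained in the scales below $\ell$ is
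$$\mathcal H=\int\tfrac12\rho|\u|^2+\Pi(\varphi)-\tfrac12\varrho|\U|^2-\Pi(\phi).$$
System \eqref{c5} is smooth in $x$, so it has the exact balance
$$\Big[\int\tfrac12\varrho|\U|^2+\Pi(\phi)\Big]_0^t=-\iint\Sigma:\nabla\U.$$
By \eqref{c4} and \eqref{c6}, $\iint\mathsf R:\nabla\U=O(\sqrt\delta)$, and
$$\iint\mathsf S_\ell:\nabla\U=\iint\mathsf S_\ell:\nabla\u_\ell+O(\delta)\le\iint\mathsf S:\nabla\u+C\delta.$$
By \eqref{c11}, $\iint\mathsf M_\ell:\nabla\Y=\iint\mathsf M:\nabla\Y_\ell=O(\sqrt\delta)$. Subtracting the balance from \eqref{b1}, we arrive at
\begin{equation}\label{c12}
\big[\mathcal H+\tfrac12\|\H\|^2\big]_0^t+\nu\iint|\nabla\H|^2\le\iint\H\otimes\H:\nabla\X_\ell+C\mathfrak r.
\end{equation}

Next we test \eqref{c7} with $\W$. Since $(\Y\cdot\nabla)\Y$ is a gradient,
\begin{align*}
&\iint\big[(\U\cdot\nabla)\U-(\X\cdot\nabla)\X\big]\cdot\W\\
&\qquad=\iint(\X\cdot\nabla)\Y\cdot\W-\tfrac12|\W|^2\dv\Y+(\Y\cdot\nabla)\v\cdot\W.
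\end{align*}
This is $O(\sqrt\delta)$ by \eqref{c11}. So is $\iint\mathsf R:\nabla\W$. An integration by parts gives
$$\Big|\iint(\varrho^{-1}-1)\dv\Sigma\cdot\W\Big|\le C\ep\iint|\Sigma|\big(|\nabla\W|+|\W||\nabla\phi|\big).$$
Everything on the right is $O(\delta)$, except possibly $\ep\iint|\mathsf S_\ell||\W||\nabla\phi|$. If $\lambda\le M\mu$, we use \eqref{c2} and $|\nabla\phi|\le C/\ell$ to bound this term by $C\ep\sqrt\mu/\ell=C\sqrt\delta$. If $|P\u|\le M$, then $|\W|\le C$, and \eqref{c3} bounds it by $C\delta$. Finally, by \eqref{c4} we may replace $P\u_\ell$ by $\X$ in the viscous term, and $\nabla\v_\ell=\nabla\v+O(\ell)$. Subtracting the equation for $\v$, we find
\begin{align}\label{c13}
\big[\tfrac12\|\W\|^2\big]_0^t+\mu\iint|\nabla\W|^2
={}&\iint\H\otimes\H:(\nabla\v-\nabla\X_\ell)\nonumber\\
&-\iint\big[(\W\cdot\nabla)\v+(\B\cdot\nabla)\B\big]\cdot\W+O(\mathfrak r).
\end{align}

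Now we test \eqref{a3} with $\B$ and write $\u=\X+\Y+(\u-\U)$. By \eqref{c4} and \eqref{c11},
\begin{equation}\label{c14}
\Big[\int\H\cdot\B\Big]_0^t=\iint\H\cdot(\partial_t\B+\nu\Delta\B)+(\X\cdot\nabla)\B\cdot\H-(\H\cdot\nabla)\B\cdot\X+O(\mathfrak r).
\end{equation}
Add \eqref{c12} and \eqref{c13}, subtract \eqref{c14}, and add $[\frac12\|\B\|^2]_0^t=\iint\B\cdot\partial_t\B$. The terms containing $\nabla\X_\ell$ cancel. The resistive terms combine to $-\nu\iint|\nabla\Z|^2+O(|\nu-\nu_0|)$. Using the equation for $\B$ and the fact that $\X,\H,\v,\B$ are divergence free, we obtain
\begin{align}\label{c15}
\big[\mathcal H+\tfrac12\|\W\|^2+\tfrac12\|\Z\|^2\big]_0^t\le{}&\iint(\Z\cdot\nabla)\v\cdot\Z-(\W\cdot\nabla)\v\cdot\W\nonumber\\
&+\iint(\Z\cdot\nabla)\B\cdot\W-(\W\cdot\nabla)\B\cdot\Z+C\mathfrak r.
\end{align}

By \eqref{c4}, at $t=0$ and for a.e.\ $t$,
\begin{align*}
2\mathcal H&=N_\ell(P\u)+N_\ell(Q\u)+N_\ell(\varphi)+O(\ep),\\
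\|P\u-\v\|^2&=\|\W\|^2+N_\ell(P\u)+O(\ell+\ep).
\end{align*}
Since $N_\ell\ge0$, \eqref{c15} implies
$$\E(t)\le\E(0)+N_\ell(\varphi_0)+N_\ell(Q\u_0)+C\mathfrak r+\Lambda\int_0^t\E.$$
Gronwall's inequality gives \eqref{b2}. As $\ell\to0$, $N_\ell$ tends to zero uniformly on compact subsets of $L^2$, and the convergence statement follows.
\end{proof}

\section{Proof of Theorems \ref{B} and \ref{C}}

We use planar solutions, depending only on $(t,x_1)$, of the form
$$\u=u\e_1+w\e_2,\qquad \H=h^\ep(t)\e_1+b\e_2,\qquad \g=(h^\ep)'\e_1.$$
Let $m$ be the mass coordinate, $\tau=1/\rho$, $\theta=2\mu+\lambda$ and $c_0=(\gamma+1)/2$. Define $f$ by $\tau=(1+\gamma\ep f)^{-1/\gamma}$. With $D=\partial_m$, the equations \eqref{a1}--\eqref{a3} become
\begin{equation}\label{d1}
\begin{aligned}
&\tau^{\gamma+1}f_t+\ep^{-1}Du=0,&&u_t+\ep^{-1}Df=D(\theta Du/\tau-b^2/2),\\
&\tau b_t-h^\ep Dw=\nu D(Db/\tau)-bDu,\quad&&w_t-h^\ep Db=\mu D(Dw/\tau).
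\end{aligned}
\end{equation}
The first equation says that $\tau_t=Du$. We first pass to the limit $\ep\to0$ with $\theta$ fixed.

Let $I_j\subset[0,T]$ be finitely many disjoint closed intervals, called windows, and let $K_j$ be positive integers. Let $\Omega\in C^\infty([0,T])$ satisfy
\begin{equation}\label{d2}
\Omega(0)=0,\qquad \Omega(t)=K_jt\ \text{ on }I_j,\qquad \Omega'\notin\mathbb Z\ \text{ a.e.\ outside the windows}.
\end{equation}
Suppose that $\mu,\nu>0$ and that the integers $k=k_\ep\to\infty$ are such that
\begin{equation}\label{d3}
(\ep k)^{-1}\ \text{has a finite limit},\qquad \mu k^2\to\kappa,\qquad \nu k^2\to\kappa.
\end{equation}
Put $h^\ep=\Omega'/(2\ep k)$ and $h=\lim h^\ep$. The limit system, for real $V^\pm$ and complex $p,q$ on $\T$, is
\begin{equation}\label{d4}
\begin{gathered}
\partial_tV^\pm+c_0V^\pm\partial_xV^\pm+\partial_xR^\pm=\tfrac\theta2\partial_x^2V^\pm,\\
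(\partial_t-h\partial_x+\kappa)p=S\bar q,\qquad (\partial_t+h\partial_x+\kappa)q=S\bar p.
\end{gathered}
\end{equation}
Here $R^\pm=S=0$ outside the windows, and on $I_j$
$$R^\pm=\tfrac14{\rm Re}\big(\widehat{pq}(\pm K_j)e^{\pm iK_jx}\big),\qquad S=-\tfrac14\sum_\pm\widehat{\partial_xV^\pm}(\pm K_j)e^{\pm iK_jx}.$$
We take smooth data $V^+=V^0$, $V^-=0$ and $p=q=z_0$, with $V^0$ mean free. The quantity $\int(V^+)^2+(V^-)^2+\frac12(|p|^2+|q|^2)$ does not increase. So $R^\pm$ and $S$ are bounded trigonometric polynomials in $x$, and \eqref{d4} has a unique solution on $[0,T]$ that is smooth in $x$.

\begin{prop}\label{P}
Fix $\theta\in(0,1]$ and assume \eqref{d2} and \eqref{d3}. For small $\ep$, the solution of \eqref{d1} on $\T$ with data
$$\tau=1-\ep V^0,\quad u=V^0,\quad \tau b=2({\rm Re}\,z_0)\cos km,\quad w=2({\rm Im}\,z_0)\sin km$$
is smooth on $[0,T]$ and defines a $2\pi$-periodic solution of \eqref{a1}--\eqref{a3}. Uniformly in $t$, as $\ep\to0$,
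\begin{gather*}
\|(\varphi,u)\|_\infty\le C\|(V^+,V^-)\|_\infty+o(1),\qquad \|(P\u,b)\|_\infty\le C\|(p,q)\|_\infty+o(1),\\
\|P\u\|^2+\|\H-h\e_1\|^2\to(2\pi)^{d-1}\int_\T(|p|^2+|q|^2),\\
\int_0^t\big(\|P\u\|^2-\|\H-h\e_1\|^2\big)ds\to0,
\end{gather*}
where $C$ is an absolute constant.
\end{prop}

\begin{proof}
We introduce a second variable $y\in\T$, replace $km$ by $y$ in the data, and solve \eqref{d1} on $\T^2$ with $D=\partial_m+k\partial_y$. This is a smooth family of one-dimensional problems on the closed curves $y=km+y_0$. The standard local theory \cite{VH} therefore applies, and the solution continues while its $H^4(\T^2)$ norm is bounded. The required solution is the restriction to $y=km$. We write $\langle\cdot\rangle$ for the mean in $y$, and $\tilde u=u-\langle u\rangle$.

\medskip
\emph{Step 1: Uniform estimates.}

For $s=3,4$ put
\begin{align*}
E_s&=\sum_{|\alpha|\le s}\int\tau^{\gamma+1}|\partial^\alpha f|^2+|\partial^\alpha u|^2+\tau|\partial^\alpha b|^2+|\partial^\alpha w|^2,\\
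F_s&=\theta\|Du\|_{H^s}^2+\mu\|Dw\|_{H^s}^2+\nu\|Db\|_{H^s}^2.
\end{align*}
Fix a large $R_0$, and let $[0,T_\ep]\subset[0,T]$ be the maximal interval on which $E_3\le R_0$. In this proof the constants may depend on $R_0$, $\theta$, $\Omega$ and the data.

We have $\|\tau-1\|_{H^s}\le C\ep E_s^{1/2}$. Since $\ep h^\ep k$ and $\nu k^2$ are bounded, \eqref{d1} gives
\begin{gather*}
\ep\|(f_t,b_t)\|_{H^{s-1}}\le CF_s^{1/2}+C(1+F_3^{1/2})E_s^{1/2},\\
\ep\|(f_t,b_t)\|_\infty\le C(1+F_3^{1/2}).
\end{gather*}
Apply $\partial^\alpha$ to \eqref{d1} and take the $L^2$ product with $\partial^\alpha(f,u,b,w)$. The terms with $\ep^{-1}D$ and $h^\ep D$ cancel, because $D$ is skew and has constant coefficients.

By the Moser inequalities and the preceding bounds, the commutators with $\tau^{\gamma+1}$ and $\tau$, the time derivatives of these weights, and the terms $D(b^2)$ and $bDu$ contribute at most
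$$C\big(F_s^{1/2}E_s^{1/2}+(1+F_3^{1/2})E_s\big).$$
Replacing $1/\tau$ by $1$ in the dissipative terms costs at most $C\ep(F_s+F_3E_s)$. For small $\ep$ we obtain
$$E_s'+F_s\le C(1+F_3^{1/2}+\ep F_3)E_s.$$
The case $s=3$ bounds $\int_0^{T_\ep}F_3$, and then the case $s=4$ bounds $E_4$ on $[0,T_\ep]$.

\medskip
\emph{Step 2: The pressure and the longitudinal velocity lose their dependence on $y$.}

The total pressure $f_*=f+\ep b^2/2$ satisfies
$$\partial_tf_*+\ep^{-1}Du=G,\qquad \ep u_t+Df_*=\ep\theta D(Du/\tau),$$
where $G=\ep^{-1}(1-\tau^{-\gamma-1})Du+\ep bb_t$ is bounded in $L^2_tL^2$. Test the second equation with $k^{-1}\partial_y^{-1}\tilde f_*$ and integrate by parts in $(m,y)$ and in $t$. Since $\ep\partial_tf_*$ is bounded in $L^2_tL^2$, this yields
$$\int_0^{T_\ep}\|\tilde f_*\|^2\le C(\ep+k^{-1}).$$
The same two equations give
$$\tfrac12\tfrac d{dt}\big(\|\tilde f_*\|^2+\|\tilde u\|^2\big)\le\|\tilde f_*\|\,\|G\|+C\ep\|Du\|^2.$$
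Initially $\tilde u=0$ and $\tilde f_*=O(\ep)$. Hence $\tilde f$ and $\tilde u$ tend to zero in $L^2$, uniformly on $[0,T_\ep]$. By interpolation they do so in $H^3$.

\medskip
\emph{Step 3: Averaging.}

We filter the fast oscillations as in \cite{S94}. Let $n=\langle1-\tau\rangle/\ep$. Then $f=n+o(1)$ and $\langle f\rangle=n+\ep c_0n^2+o(\ep)$ in $H^3$. Thus, with errors in $L^2_tL^2$,
\begin{gather*}
n_t+\ep^{-1}\langle u\rangle_m=0,\\
\langle u\rangle_t+\ep^{-1}n_m+\partial_m\big(c_0n^2+\tfrac12\langle b^2\rangle\big)=\theta\langle u\rangle_{mm}+o(1).
\end{gather*}
Define the mean-free functions $V^\pm_\ep(t,x)=\frac12(\langle u\rangle\pm n)(t,x\pm t/\ep)$. They satisfy
\begin{equation}\label{d5}
\partial_tV^\pm_\ep=\tfrac12\big[\theta\langle u\rangle_{mm}-\partial_m\big(c_0n^2+\tfrac12\langle b^2\rangle\big)\big](t,x\pm t/\ep)+o(1).
\end{equation}

Let $z^\pm_l$ be the $l$-th Fourier coefficient in $y$ of $\tau b\pm w$, multiplied by $e^{\mp il\Omega/2\ep}$. We use $(\tau b)_t=h^\ep Dw+\nu D(Db/\tau)$ and $b=\tau b\,(1+\ep f+O(\ep^2))$ to get
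\begin{equation}\label{d6}
(\partial_t\mp h\partial_m+\kappa l^2)z^\pm_l=\pm\tfrac{il}4\Omega'\,n\big(z_l^\pm+e^{\mp il\Omega/\ep}z_l^\mp\big)+o(1).
\end{equation}
For $|l|\ne1$ the data vanish, so $z_l^\pm\to0$ by Gronwall's inequality. The $H^4$ bound then shows that these modes tend to zero together in $H^3$. With $p_\ep=\overline{z_1^+}$ and $q_\ep=z_1^-$, it follows that
\begin{equation}\label{d7}
\begin{aligned}
\langle b^2\rangle&=\tfrac12(|p_\ep|^2+|q_\ep|^2)+{\rm Re}(p_\ep q_\ep e^{-i\Omega/\ep})+o(1),\\
\langle w^2\rangle&=\tfrac12(|p_\ep|^2+|q_\ep|^2)-{\rm Re}(p_\ep q_\ep e^{-i\Omega/\ep})+o(1).
\end{aligned}
\end{equation}

The functions $V_\ep^\pm,p_\ep,q_\ep$ are bounded in $H^4$, and their time derivatives are bounded in $L^2_tL^2$. Extend them as constants in time beyond $T_\ep$. Along a subsequence, $T_\ep\to T_*$ and they converge in $C([0,T];H^3)$.

Insert \eqref{d7} and
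$$\langle u\rangle=V_\ep^+(m-t/\ep)+V_\ep^-(m+t/\ep),\qquad n=V_\ep^+(m-t/\ep)-V_\ep^-(m+t/\ep)$$
into \eqref{d5} and \eqref{d6}, and expand in Fourier series. Each term carries a factor $e^{i(at+a'\Omega)/\ep}$ with $a\in\mathbb Z$ and $a'\in\{0,\pm1\}$. This factor tends weakly to zero on the set where $a+a'\Omega'\ne0$. By \eqref{d2}, it equals $1$ almost everywhere on the rest of $[0,T]$.

Collecting the surviving terms gives \eqref{d4} on $[0,T_*]$. For example, on $I_j$ the coefficient $-\frac i4\Omega'ne^{i\Omega/\ep}$ converges weakly to $S$. By uniqueness, the limit is the solution of \eqref{d4}.

\medskip
\emph{Step 4: End of the proof.}

We have shown that, on $[0,T_\ep]$,
$$E_3\le C_1\sup_{[0,T]}\|(V^\pm,p,q)\|_{H^3}^2+o(1),$$
with $C_1$ absolute. If $R_0$ is chosen larger than the right-hand side, then $T_\ep=T$ for small $\ep$.

On $y=km$ the integral $\int\tau\,dm=2\pi$ is conserved, so the Eulerian period is $2\pi$. Moreover $dx_1=(1+O(\ep))dm$, and $P\u=w\e_2+O(\ep)$ because $\int u\,dm=0$. For $F$ bounded in $H^3(\T^2)$, we have $\int F(m,km)dm=\int\langle F\rangle dm+o(1)$. The conclusions now follow from \eqref{d7} and the fact that $\Omega'\ne0$ a.e.
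\end{proof}

The next lemma controls \eqref{d4} uniformly in $\theta$. Let $\Psi_0$ be a $1$-Lipschitz periodic function, and let
$$\Psi(t,x)=\inf_y\Big\{\Psi_0(y)+\frac{(x-y)^2}{2t}\Big\}$$
be the viscosity solution of $\Psi_t+\frac12\Psi_x^2=0$. We take $V^0=c_0^{-1}\partial_x(\Psi_0)_\theta$, which tends to $c_0^{-1}\Psi_0'$ in $L^2$ as $\theta\to0$. Define
$$S^*=-\frac1{4c_0}\widehat{\Psi_{xx}}(K_j)e^{iK_jx}\quad\text{on }I_j,\qquad S^*=0\quad\text{elsewhere}.$$

\begin{lem}\label{L}
There is $\varsigma(\theta)$, depending only on $\theta$ and $T$ and tending to zero with $\theta$, such that
\begin{align*}
|S-S^*|&\le K_j^2\Big(\varsigma+\sum_i\int_{I_i\cap[0,t]}\|p\|_\infty\|q\|_\infty\Big)\qquad\text{for }t\in I_j,\\
|V^\pm|&\le1+\sum_jK_j\int_{I_j}\|p\|_\infty\|q\|_\infty.
\end{align*}
\end{lem}

\begin{proof}
We have $c_0V^\pm=\partial_x\Psi^\pm$, where
$$\Psi_t^\pm+\tfrac12(\Psi_x^\pm)^2+c_0R^\pm=\tfrac\theta2\Psi_{xx}^\pm,\qquad \Psi^+(0)=(\Psi_0)_\theta,\quad \Psi^-(0)=0.$$
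If $R^+$ is dropped, the solution lies within $\varsigma=C\sqrt\theta$ of $\Psi$, by the vanishing viscosity estimate for Lipschitz data \cite{CL}. By the comparison principle, $R^\pm$ changes $\Psi^\pm$ by at most $c_0\int_0^t\|R^\pm\|_\infty$. Since $\|R^\pm\|_\infty\le\frac14\|p\|_\infty\|q\|_\infty$, the first bound follows. The second is the maximum principle for $V^\pm$.
\end{proof}

Below, $d_K(x)$ is the distance from $x$ to $(2\pi/K)\mathbb Z$.

\begin{proof}[Proof of Theorem \ref{B}]
Take the single window $[0,T]$, with $\Omega=Kt$ and $K$ even, and take $k=\lfloor1/\ep\rfloor$. Then \eqref{d3} holds, $h^\ep$ is constant in time, $\g=0$, and $h=K/2$. Let $\B=h\e_1$.

Set $s=\pi/K$ and $\Psi_0=d_K^2/(2s)$. Then $\Psi=d_K^2/(2(s+t))$ and
$$S^*=-\frac{e^{iKx}}{4c_0(s+t)}.$$
Let $z_0=i\zeta e^{iKx/2}$ with $\zeta>0$. With $S^*$ in place of $S$, the last two equations in \eqref{d4} have the solution
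\begin{gather*}
p^*=i\zeta A(t)e^{iK(x+ht)/2},\qquad q^*=i\zeta A(t)e^{iK(x-ht)/2},\\
A(t)=e^{-\kappa t}(1+t/s)^{1/(4c_0)}.
\end{gather*}
Fix $K$ so large that $A^2\ge4L$ on $[T/2,T]$.

As long as $|p|,|q|\le2\zeta A$, Lemma \ref{L} gives $|S-S^*|\le C_K(\varsigma+\zeta^2)$. Gronwall's inequality along the characteristics then yields
$$|p-p^*|+|q-q^*|\le C_K\zeta(\varsigma+\zeta^2).$$
Fix $\zeta$ small. By continuity, for all small $\theta$ we have on $[0,T]$
$$\tfrac12\zeta A\le|p|,|q|\le2\zeta A,\qquad |V^\pm|\le2.$$

Apply Proposition \ref{P} with $\theta=1/J$ for large integers $J$. Then let $J=J(\ep)\to\infty$ so slowly that all the errors in that proposition tend to zero, and put $\lambda=\theta-2\mu$. The resulting solutions are $M$-bounded with $M$ independent of $\ep$, and their acoustic data converge in $L^2$. Finally, $\E(0)\to2(2\pi)^d\zeta^2$, while $\E(t)\ge2(2\pi)^d\zeta^2L-o(1)$ on $[T/2,T]$.
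\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Choose $k$ with $\ep k\to\infty$ and $(\mu+\nu)k^2\to0$. Then $h=\kappa=0$. Hence $p=q=:z$ in \eqref{d4}, and $z_t=S\bar z$.

\medskip
\emph{Step 1: The acoustic datum.}

For $j\ge1$ put
$$a_j=2^{-j-3},\qquad \Lambda_j=e^{24c_0j},\qquad s_j=\frac{a_j}{K_j},\qquad t_j=\frac{20}{a_jK_j},\qquad I_j=[t_j,\Lambda_jt_j].$$
The even integers $K_j$ are chosen successively, so large that $\Lambda_jt_j\le s_{j-1}$, where $s_0=T/2$. The windows are then disjoint and accumulate at $t=0$. Moreover $s_j\le t_j/6$, $s_j\le s_{j-1}/2$ and $2\pi/K_j\le s_{j-1}$. Define
$$\psi_j(t,x)=\frac{d_{K_j}(x)^2}{2(s_j+t)}-\frac{s_j}2,\qquad \Psi=\min\Big\{0,\inf_{j\ge1}\psi_j\Big\}.$$
The function $\Psi_0=\Psi(0)$ is even and $1$-Lipschitz. The Hopf--Lax formula commutes with infima, so $\Psi$ is the corresponding viscosity solution. We set $V_0=\Psi_0'/c_0$, and claim that
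\begin{equation}\label{d8}
\frac1{2t}\le\widehat{\Psi_{xx}}(t,K_j)\le\frac1t\qquad(t\in I_j).
\end{equation}

For $t\in I_j$ we have $\psi_j\le(\pi^2/40-1/2)s_j\le-s_j/4$. So $\psi_j<0$, and $\psi_j\le\psi_i$ for all $i>j$. If $i<j$, then $t\le s_i$, and $\psi_i\ge0$ wherever $d_{K_i}\ge\sqrt2s_i$. Thus $\Psi=\psi_j$ outside the closed set
$$\bigcup_{i<j}\{d_{K_i}\le\sqrt2s_i\}.$$
The intervals in this union are longer than $2\pi/K_j$. They therefore contain at most a fraction $\sum_i2\sqrt2a_i/\pi\le1/8$ of the $K_j$ corners of $\psi_j$, which are the points where $\cos K_jx=-1$.

By semiconcavity, $\mathfrak m=t^{-1}-\Psi_{xx}$ is a nonnegative measure of total mass $2\pi/t$. Each remaining corner is an atom of mass $2\pi/(K_j(s_j+t))$. Together these atoms carry at least $\frac78\cdot\frac67=\frac34$ of the mass. Since $\widehat{\Psi_{xx}}(K_j)=-\frac1{2\pi}\int\cos K_jx\,d\mathfrak m$, \eqref{d8} follows.

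\medskip
\emph{Step 2: Amplification without feedback.}

Fix $J$ and keep only the windows $I_J,\dots,I_1$. A function $\Omega$ satisfying \eqref{d2} is obtained by interpolating $\Omega(t)/t$ smoothly between the values $K_j$, with the value $1/2$ at $t=0$ and $t=T$. We use cutoffs that are analytic inside each gap, so that $\Omega'$ is analytic and nonconstant there.

On $I_j$ we have $S^*=-\sigma(t)e^{iK_jx}$, where, by \eqref{d8},
$$3j\le G_j:=\int_{I_j}\sigma\le6j.$$
Put $\sigma=0$ outside the windows and $\Gamma(t)=\int_t^T\sigma$.

Consider the equation $z^*_t=S^*\overline{z^*}$ at a fixed $x$, and regard $\mathbb C$ as $\mathbb R^2$. Across $I_j$, the component of $z^*$ along $e_j=ie^{iK_jx/2}$ is multiplied by $e^{G_j}$, and the orthogonal component by $e^{-G_j}$. The open set
$$\mathcal G=\big\{x:\ |\cos((K_{j+1}-K_j)x/2)|>a_j\ \text{ for }1\le j<J\big\}$$
occupies at least $7/8$ of the circle.

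Let $x\in\mathcal G$, and let $z^*(0)$ be a multiple of $e_J$. We show by downward induction that, at time $t_j$, the component of $z^*$ along $e_j$ has modulus at least $a_j|z^*|/4$. This is clear for $j=J$. Suppose it holds for $j+1$. At the end of $I_{j+1}$, the ratio of the component orthogonal to $e_{j+1}$ to the component along $e_{j+1}$ is at most
$$4e^{-6(j+1)}/a_{j+1}\le a_j/2.$$
The assertion for $j$ now follows from the definition of $\mathcal G$. In particular, $|z^*|$ is multiplied across $I_j$ by at least $a_je^{G_j}/4$.

Choose a smooth function $0\le\chi\le1$, supported in $\mathcal G$ and equal to $1$ on a set of measure at least $\pi$. Take for $z_0$ the smooth nonnegative multiple of $e_J$ for which $|z^*(T)|=\zeta\chi$. Put
$$\Theta_j=\prod_{i\le j}\frac4{a_i}=2^{j(j+11)/2}.$$
Since $e^\Gamma|z^*|$ does not increase in time,
\begin{equation}\label{d9}
e^\Gamma|z^*|\ge\zeta\chi\quad\text{on }[0,T],\qquad e^\Gamma|z^*|\le\zeta\Theta_j\quad\text{on }I_j.
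\end{equation}
On $I_j$ we have $\Gamma\ge3j(j-1)/2$, and hence $\Theta_je^{-\Gamma}\le Ce^{-j^2}$. Here and below, $C$ is independent of $J$, $\theta$ and $\zeta$. In particular, $|z_0|\le C\zeta e^{-J^2}$.

\medskip
\emph{Step 3: Control of the feedback.}

Suppose that $e^\Gamma|z-z^*|\le\zeta$ up to some time. Up to that time we then have, on $I_j$,
$$e^\Gamma|z|\le2\zeta\Theta_j,\qquad |z|\le C\zeta e^{-j^2}.$$
The windows preceding $I_j$ have larger indices, and $K_j\Lambda_jt_j\le Ce^{Cj}$. Lemma \ref{L} therefore gives
$$\int_{I_j}\|S-S^*\|_\infty\le TK_j^2\varsigma+C\zeta^2e^{-2j^2+Cj}.$$
Since $\partial_t(e^\Gamma|z-z^*|)\le|S-S^*|\,e^\Gamma|z|$, we deduce that
$$e^\Gamma|z-z^*|\le2\zeta\sum_{j\le J}\Theta_j\big(TK_j^2\varsigma+C\zeta^2e^{-2j^2+Cj}\big)\le C_J\zeta\varsigma+C\zeta^3.$$
First fix $\zeta\in(0,1)$, independently of $J$, so that $C\zeta^2\le1/4$. Then choose $\theta=\theta_J\le1/J$ so that $C_J\varsigma\le1/4$. By continuity, $e^\Gamma|z-z^*|\le\zeta/2$ on all of $[0,T]$.

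Together with \eqref{d9} and Lemma \ref{L}, this gives
\begin{equation}\label{d10}
|z|+|V^\pm|\le C,\qquad |z(t,x)|\ge\tfrac12\zeta e^{-\Gamma(t)}\quad\text{where }\chi(x)=1.
\end{equation}
For each $t>0$ the bound
$$\Gamma(t)\le\sum_{j:\ \Lambda_jt_j>t}6j<\infty$$
is independent of $J$.

\medskip
\emph{Step 4: End of the proof of Theorem \ref{C}.}

For each $J$, apply Proposition \ref{P} with the window function $\Omega$, the viscosity $\theta_J$ and the data just constructed. Since $\ep k\to\infty$, there is $\ep_J>0$ such that, for $\ep\le\ep_J$, all the errors in that proposition and the norm $\|h^\ep\|_{C^J}$ are at most $1/J$. Choose $J=J(\ep)\to\infty$ with $\ep\le\ep_{J(\ep)}$, slowly enough that also $\mu\le\theta_J/2$ and $\ep\|V^0\|_{C^1}\to0$. Put $\lambda=\theta_J-2\mu$.

Then $\lambda\to0$ and $\g^\ep\to0$ in $C^\infty$. By \eqref{d10}, the solutions are $M$-bounded with $M$ depending only on $\gamma$ and $T$. Assertion (1) holds because $V^0\to V_0$ in $L^2$, and assertion (2) holds because $|z_0|\le Ce^{-J^2}$.

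By \eqref{d10} and Proposition \ref{P}, the integral $\int_0^t(\|P\u^\ep\|^2+\|\H^\ep\|^2)\,ds$ has a positive lower limit for every $t>0$. The difference of its two parts tends to zero, by the last conclusion of the same proposition. This proves (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} G. Al\`i, J. K. Hunter, Wave interactions in magnetohydrodynamics, Wave Motion 27 (1998), 257--277.

\bibitem{Al} H. Aluie, Scale decomposition in compressible turbulence, Phys. D 247 (2013), 54--65.

\bibitem{CP} M. P. Coiculescu, S. Palasek, Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data, arXiv:2503.14699.

\bibitem{CET} P. Constantin, W. E, E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, Comm. Math. Phys. 165 (1994), 207--209.

\bibitem{CL} M. G. Crandall, P.-L. Lions, Two approximations of solutions of Hamilton--Jacobi equations, Math. Comp. 43 (1984), 1--19.

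\bibitem{DE} T. D. Drivas, G. L. Eyink, An Onsager singularity theorem for turbulent solutions of compressible Euler equations, Comm. Math. Phys. 359 (2018), 733--763.

\bibitem{DL} G. Duvaut, J.-L. Lions, In\'equations en thermo\'elasticit\'e et magn\'etohydrodynamique, Arch. Rational Mech. Anal. 46 (1972), 241--279.

\bibitem{HW2} X. Hu, D. Wang, Low Mach number limit of viscous compressible magnetohydrodynamic flows, SIAM J. Math. Anal. 41 (2009), 1272--1294.

\bibitem{HW1} X. Hu, D. Wang, Global existence and large-time behavior of solutions to the three-dimensional equations of compressible magnetohydrodynamic flows, Arch. Ration. Mech. Anal. 197 (2010), 203--238.

\bibitem{JJL1} S. Jiang, Q. Ju, F. Li, Incompressible limit of the compressible magnetohydrodynamic equations with periodic boundary conditions, Comm. Math. Phys. 297 (2010), 371--400.

\bibitem{JJL2} S. Jiang, Q. Ju, F. Li, Incompressible limit of the compressible magnetohydrodynamic equations with vanishing viscosity coefficients, SIAM J. Math. Anal. 42 (2010), 2539--2553.

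\bibitem{JMR} J.-L. Joly, G. M\'etivier, J. Rauch, A nonlinear instability for $3\times3$ systems of conservation laws, Comm. Math. Phys. 162 (1994), 47--59.

\bibitem{LM} P.-L. Lions, N. Masmoudi, Incompressible limit for a viscous compressible fluid, J. Math. Pures Appl. 77 (1998), 585--627.

\bibitem{MR} A. Majda, R. Rosales, Resonantly interacting weakly nonlinear hyperbolic waves. I. A single space variable, Stud. Appl. Math. 71 (1984), 149--179.

\bibitem{M01} N. Masmoudi, Incompressible, inviscid limit of the compressible Navier--Stokes system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 18 (2001), 199--224.

\bibitem{S94} S. Schochet, Fast singular limits of hyperbolic PDEs, J. Differential Equations 114 (1994), 476--512.

\bibitem{ST} M. Sermange, R. Temam, Some mathematical questions related to the MHD equations, Comm. Pure Appl. Math. 36 (1983), 635--664.

\bibitem{VH} A. I. Vol'pert, S. I. Hudjaev, On the Cauchy problem for composite systems of nonlinear differential equations, Math. USSR Sb. 16 (1972), 517--544.

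\bibitem{WZ} G. M. Webb, A. R. Zakharian, M. Brio, G. P. Zank, Nonlinear and three-wave resonant interactions in magnetohydrodynamics, J. Plasma Phys. 63 (2000), 393--445.

\bibitem{Z01} T. V. Zaqarashvili, Swing amplification of shear Alfv\'en waves through periodical density variations in a conductive medium, Astrophys. J. 552 (2001), L81--L84.

\bibitem{ZR} T. V. Zaqarashvili, B. Roberts, Swing wave-wave interaction: coupling between fast magnetosonic and Alfv\'en waves, Phys. Rev. E 66 (2002), 026401.

\end{thebibliography}

\end{document}
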